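\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\Aff{\mathbb{A}}
\def\Ga{\mathbb{G}_a}
\def\g{\mathfrak{g}}
\def\n{\mathfrak{n}}
\def\uu{\mathfrak{u}}
\def\vv{\mathfrak{v}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\LL{\mathcal{L}}
\def\U{\mathcal{U}}
\def\V{\mathcal{V}}
\def\Aut{\operatorname{Aut}}
\def\Ad{\operatorname{Ad}}
\def\End{\operatorname{End}}
\def\zero{\operatorname{zero}}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\begin{document}
\title{Vector Fields with One Zero, Borel Subgroups\\ and Torus Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

By a theorem of Carrell and Lieberman \cite{CL1,CL2}, the cohomology of a smooth projective variety $X$ can be recovered from the zero scheme of a vector field $V$ with finite nonempty zero set. The geometry behind this is understood when a torus is present. Carrell, Kaveh and Puppe \cite{CKP} treat the case where $V$ generates a torus action. Akyildiz and Carrell \cite{AC1,AC2} and Brion and Carrell \cite{BC} treat the \emph{regular varieties}, on which $V$ has one zero and is rescaled by a $\C^*$-action. Hausel and Rychlewicz \cite{HR} extend the latter theory to groups which are assumed to contain a regular nilpotent element together with such a $\C^*$.

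A vector field with one zero, however, is nilpotent, and $\Aut(X)$ need not be reductive or contain any torus. In this generality Hu and Wu \cite{HW} have proved Carrell's conjecture that $X$ is rational, and the preprint \cite{Hu} concerns its rational Chow groups. These results do not describe the position of $V$ in the automorphism group, or say what replaces the missing torus. On a flag variety the answers are due to Kostant \cite{Ko} and Steinberg \cite{St}. The field $V$ lies in a unique Borel subalgebra. The elements of its nilradical $\n$ with one zero form the complement of the simple root hyperplanes. Finally, the Jacobson--Morozov theorem supplies a $\C^*$ which rescales $V$, has positive weights on $\n$, and yields the Bruhat decomposition.

We will show that all three facts have counterparts on \emph{every} normal projective variety carrying a vector field with one zero (Theorem \ref{main}). The first two hold as stated. The third takes the following form: $X$ has a canonical degeneration $X_0$ on which $V$ still has one zero and is rescaled by a $\C^*$-action. All of $\n$ passes to $X_0$ with positive weights, and $X_0$ depends only on $X$, not on $V$. It follows that any vector field with finite nonempty zero set lies in only finitely many Borel subalgebras, and that a variety with a regular $SL_2$-action has semisimple connected automorphism group.

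When $X$ is smooth, we show that the degeneration is smooth exactly when the germ of $V$ at its zero is semi-quasihomogeneous. In that case $X$ is paved by affine spaces and its Betti numbers obey the Kostant--Macdonald formula. The condition is automatic, in every dimension, if the linear part of $V$ vanishes. We have not been able to prove that it always holds, so we do not obtain an affine paving for every smooth $X$.

\section{Zeros of Vector Fields and Unipotent Groups}

Varieties are complex and reduced, but may be reducible. The letter $X$ always denotes an irreducible normal projective variety of dimension $n\ge 1$. A vector field on $X$ is an element of the Lie algebra of $\Aut^0(X)$, and $\zero(V)$ is its set of zeros. If $\C^*$ acts, a function or section $f$ has \emph{weight} $k$ if $f(\lambda x)=\lambda^kf(x)$. A vector field $W$ has weight $k$ if $\Ad(\lambda)W=\lambda^{-k}W$. As a derivation, it then raises weights by $k$.

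Besides the Borel fixed point theorem, we will use the following standard facts.
\begin{itemize}
\item Orbits of unipotent groups are affine. The fixed point set of a unipotent group on a connected projective variety is connected \cite{Ho}.
\item If a connected linear group acts on a normal variety, some power of any line bundle is linearizable \cite{Su}.
\item Rational invariants of an algebraic group separate general orbits \cite{Ro}.
\item In characteristic zero, derivations lift to the normalization \cite{Se}.
\end{itemize}

\begin{Lem}\label{nilp}
Suppose $V$ has exactly one zero $o$ on $X$. Then $G=\Aut^0(X)$ is linear, no nontrivial torus of $G$ centralizes $V$, and $V$ is nilpotent.
\end{Lem}

\begin{proof}
The stabilizer of a point is linear, since it acts faithfully on jets of high order. The centre of $G$ fixes $o$ and is the kernel of the adjoint representation. Hence $G$ is linear. Embed $X$ equivariantly in a projective space which it spans. If a nontrivial $\C^*$ centralized $V$, the points of $X$ in its highest and lowest weight spaces would form two disjoint nonempty closed sets stable under $V$. Each would contain a zero. In particular, the semisimple part of $V$ vanishes.
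\end{proof}

Our first result produces the analogue of the simple roots. The normalizer argument with which the proof begins is also used in \cite{HR}.

\begin{Th}\label{hyperplanes}
Let a unipotent group $U$ act on a projective variety $Y$, and suppose some element of its Lie algebra $\uu$ has finitely many zeros. Then
$$\Delta=\{W\in\uu \mid \zero(W)\text{ is infinite}\}$$
is a finite union of hyperplanes containing $[\uu,\uu]$. If $W\notin\Delta$, then $\zero(W)=Y^U$.
\end{Th}

\begin{proof}
Suppose $W$ vanishes at a point $x\notin Y^U$. The stabilizer $U_x$ is a proper subgroup of a unipotent group, so its normalizer $U'$ has larger dimension. Since $U_x$ fixes $U'x$ pointwise, $W\in\Delta$. This gives the last assertion, and shows that $Y^U$ is finite. By semicontinuity of fibre dimension, $\Delta$ is closed.

Now let $W\in \Delta$. Choose $x\in\zero(W)\setminus Y^U$ whose orbit $O=Ux$ has least dimension. Then the zeros of $W$ on $\overline O\setminus O$ lie in the finite set $Y^U$. An irreducible component of $\zero(W)\cap O$ is therefore an affine variety with finite complement in its projective closure. So it has dimension at most one.

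Consider the vector bundle
$$I=\{(W',y)\in\uu\times O\mid W'(y)=0\}$$
over $O$. It is irreducible of dimension $\dim\uu$. The fibre of $I\to\uu$ over $W$ is nonempty of dimension at most one, so the image has dimension at least $\dim\uu-1$. This image lies in $\Delta$, by the first paragraph. It is the union of the conjugates of $\uu_x$, so it also lies in $\uu_x+[\uu,\uu]$. The latter is a proper subspace, because $\uu$ is nilpotent and $\uu_x\ne\uu$. Hence $\uu_x+[\uu,\uu]$ is a hyperplane, contained in $\Delta$ and containing $W$. Since $\Delta\neq\uu$ is closed, it contains only finitely many hyperplanes.
\end{proof}

For later use we record the description of the cohomology of a regular variety.

\begin{Th}[\cite{AC1,AC2}]\label{AC}
Let $\Ga\rtimes\C^*$ act on a smooth connected projective variety $Y$. Suppose the generator of $\Ga$ has weight $m>0$ and exactly one zero. Then the coordinate ring of its zero scheme is isomorphic to $H^*(Y,\C)$, with weight $mk$ corresponding to degree $2k$.
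\end{Th}

\section{Remarks on Degenerations}

In this section we explain how vector fields pass to the limit in a family, and then construct the degeneration of $X$. We write $\tau$ for the coordinate on $\Aff^1$.

Recall how a fibre is made reduced. Given a dominant morphism from an irreducible variety to $\Aff^1$, make the base change $\tau\mapsto\tau^r$ and normalize. If $r$ is sufficiently divisible, the fibre over $0$ is generically reduced by Abhyankar's lemma. Being a Cartier divisor in a normal variety, it is then reduced.

Let $\tau:\Y\to\Aff^1$ be a flat projective morphism of varieties whose fibre $Y_0$ over $0$ is reduced. Let $\LL$ be relatively very ample. Then $M=H^0(\Y,\LL)$ is a free $\C[\tau]$-module of finite rank, $\Y\subset\PP(M)$, and $M/\tau M$ injects into $H^0(Y_0,\LL)$. Suppose a unipotent group $U$ acts on $(\Y,\LL)$ over the set $\tau\ne0$, preserving $\tau$. Then $\uu[\tau^{\pm1}]$ acts on $M[\tau^{-1}]$. Let $\overline\uu$ be the image in $\End(M/\tau M)$ of
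$$\{A\in\uu[\tau^{\pm1}]\mid AM\subset M\}.$$

\begin{Lem}\label{limit}
If $A\in\uu[\tau^{\pm1}]$ preserves $M$, its flow extends to $(\Y,\LL)$. Moreover, $\overline\uu$ is the Lie algebra of a unipotent group acting faithfully on $Y_0$. If $W\in\uu$ acts nontrivially, there is a largest integer $\nu(W)$ such that $\tau^{-\nu(W)}W$ preserves $M$, and the image $\overline W\in\overline\uu$ of this element is nonzero.
\end{Lem}

\begin{proof}
The module $M[\tau^{-1}]$ is generated by a finite dimensional representation of $U$, so every $A\in\uu[\tau^{\pm1}]$ is nilpotent on it. If $AM\subset M$, then $\exp(tA)$ acts on $\PP(M)$. It preserves the part of $\Y$ where $\tau\neq0$, hence $\Y$ and $Y_0$. If it fixes $Y_0$ pointwise, it acts trivially on the fibres of $\LL$ over $Y_0$, since $\Ga$ has no characters. As $Y_0$ is reduced, it then acts trivially on $M/\tau M$. The last assertion holds because $M$ is free of finite rank.
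\end{proof}

From now on $V$ is a vector field on $X$ with exactly one zero $o$, unless we say otherwise. Let $\C^*$ act on $X\times\C^*$ by $\lambda(x,\tau)=(x,\lambda^{-1}\tau)$. For $m\geq1$, the vector field $\V=\tau^{-m}V$ has weight $m$.

A \emph{graded model of index $m$} of $(X,V)$ is an irreducible normal variety $\X$ with a projective morphism $\tau:\X\to\Aff^1$ and an identification $\tau^{-1}(\C^*)=X\times\C^*$, such that
\begin{itemize}
\item the $\C^*$-action and the flow of $\V$ extend to $\X$;
\item the flow of $\V$ has exactly one fixed point $o_0$ on $X_0=\tau^{-1}(0)$.
\end{itemize}
Thus $\X$ is the total space of a test configuration in the sense of Donaldson \cite{Do}.

To construct one, take an ample $\Ga$-linearized line bundle $L$ and a section $f$ with $f(o)\ne0$. Let $d$ be maximal with $V^df\ne0$. The common zeros of $f,Vf,\dots,V^df$ form a closed stable set missing $o$, so there are none. These sections therefore define a finite morphism $\phi:X\to\PP^d$. It is equivariant for the vector field on $\PP^d$ which sends the coordinate $w_j$ to $w_{j+1}$ and kills $w_d$. The only zero of this field is $(1:0:\dots:0)$, and the fibre of $\phi$ there, being finite and stable, is $\{o\}$.

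For $x\in X$ consider the polynomial, defined up to a scalar,
$$F_x(t)=f(\exp(tV)x)=\sum_j \frac{t^j}{j!}\,(V^jf)(x).$$
Let $R(x)\in[0,\infty]$ be the least modulus of a root of $F_x$. The usual bounds relating roots and coefficients give a constant $c$ such that, when $f(x)\neq0$,
\begin{equation}\label{roots}
\frac{1}{c\,R(x)}\ \le\ \max_{1\le j\le d}\Big|\frac{V^jf}{f}(x)\Big|^{1/j}\ \le\ \frac{c}{R(x)} .
\end{equation}
Hence the sets $\{R\ge r\}$ form a basis of neighbourhoods of $o$ in the classical topology. The flow translates the roots of $F_x$. So for each neighbourhood $\Omega$ of $o$ there is an $r_\Omega>0$ such that
\begin{equation}\label{stay}
\exp(tV)x\in\Omega\quad\text{if $t$ has distance at least $r_\Omega$ from every root of $F_x$.}
\end{equation}

\begin{Prop}\label{model}
For each $m$ there is a unique graded model of index $m$. The group $\C^*$ has finitely many fixed points on $X_0$, and $X_0$ is reduced if $m$ is sufficiently divisible.
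\end{Prop}

\begin{proof}
Define a finite morphism $X\times\C^*\to\PP^d\times\C^*$ by
$$\Phi(x,\tau)=\big((f:\V f:\dots:\V^df)(x,\tau),\ \tau\big).$$
Let $\X(f)$ be the normalization, in the function field of $X\times\C^*$, of the closure of its image in $\PP^d\times\Aff^1$. Give $w_j$ weight $mj$. Then $\Phi$ is equivariant for $\Ga\rtimes\C^*$, so this group acts on $\X(f)$. The fibre $X_0$ is connected and finite over $\PP^d$. Thus $\Ga$ and $\C^*$ each have finitely many fixed points on it, and $\Ga$ has exactly one. So $\X(f)$ is a graded model. It is the normalized base change of the model of index $1$, which gives the statement about reducedness.

Conversely, let $\X$ be any graded model. Choose a relatively very ample line bundle $\LL$, linearized for $\Ga\rtimes\C^*$, and a weight vector in $H^0(\X,\LL)$ not vanishing at $o_0$. After twisting by a character we may assume it has weight $0$. On $X\times\C^*$ it is then the pullback of a section $f$ on $X$. We have $f(o)\ne0$, because $(o,\tau)\to o_0$ as $\tau\to0$. The sections $\V^jf$ have no common zero on any fibre, by the fixed point theorem. So they define a finite morphism $\X\to\PP^d\times\Aff^1$, and $\X=\X(f)$.

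It remains to compare two choices $(L,f)$ and $(L',f')$. Taking $\Omega=\{f'\ne0\}$ in (\ref{stay}) gives $R'\ge R-r_\Omega$. At points $(x,\tau)$ of $\X(f)$ near $o_0$, the functions $\V^jf/f$ with $j\geq1$ are small. By (\ref{roots}) we may thus assume $R(x)\ge2|\tau|^{-m}$, and so $R'(x)\geq|\tau|^{-m}$. Hence the functions $\V^jf'/f'$ are bounded near $o_0$. By normality they are regular there, so $\Phi'$ is defined at $o_0$. Its indeterminacy locus is a closed $\Ga$-stable subset of $X_0$, and is therefore empty. We obtain a morphism $\X(f)\to\X(f')$ extending the identity, and by symmetry it is an isomorphism.
\end{proof}

We will write $\X_f$ for the affine open set $\Phi^{-1}\{w_0\ne0\}$, which contains $o_0$. Its coordinate ring is the integral closure of
\begin{equation}\label{chart}
\C[\tau,\ \V f/f,\ \dots,\ \V^df/f]
\end{equation}
in the function field of $X\times\C^*$.

\section{The Main Result}

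The central step is a positivity property of weights. It has to be proved for singular and reducible varieties, since we will apply it to $X_0$.

\begin{Prop}\label{positive}
Let $U\rtimes\C^*$ act on a projective variety $Y$, where $U$ is unipotent. Suppose $V\in\uu$ has weight $m>0$ and finitely many zeros on $Y$. Then every $W\in\uu$ of weight less than $m$ acts trivially on $Y$.
\end{Prop}

\begin{proof}
We use induction on $\dim Y$, the case of dimension $0$ being clear. Suppose $W$ acts nontrivially. We may assume $Y$ irreducible and normal, with a linearized ample line bundle $L$. Let $\vv$ be the ideal of $\uu$ generated by $W$. It is graded.

We first find a rational function $s\neq0$ of weight $m$ on $Y$ with
\begin{equation}\label{clock}
\vv s=0,\qquad Vs=-s^2.
\end{equation}
The hyperplanes of Theorem \ref{hyperplanes} are the components of a $\C^*$-stable set, so they are graded. None contains $V$. Each therefore contains all the weight spaces of weight different from $m$, and, being an ideal, contains $\vv$. Thus every element of $V+\vv$ vanishes only on the finite set $Y^U$. In other words, $V$ is not tangent to the $\exp(\vv)$-orbit of any point outside $Y^U$. Since rational invariants separate general orbits, some $\vv$-invariant rational function is not killed by $V$.

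This function is a quotient of two $\vv$-invariant sections of some $L^k$, because its denominators form a representation of a unipotent group. So $V$ acts as a nonzero nilpotent operator on the graded space $H^0(Y,L^k)^\vv$. Choose a weight vector $\sigma$ there with $V\sigma\ne0$ and $V^2\sigma=0$. Then $s=V\sigma/\sigma$ satisfies (\ref{clock}).

Next we pass to the level set $s=0$. The closure of the graph of $s$ in $Y\times\Aff^1$ is projective and dominant over $\Aff^1$. Make a base change $s=\tau^r$ and normalize, so as to get a family $\Y\to\Aff^1$ with reduced fibre $Y_0$. The map $Y_0\to Y$ is finite, and $\dim Y_0=\dim Y-1$. Replace $\C^*$ by its $r$-fold cover. It then acts on $\Y$, the weights on $\uu$ are multiplied by $r$, and $\tau$ has weight $m$. By (\ref{clock}), $\exp(\vv)$ acts on $\Y$ preserving $\tau$. Also $V$ lifts to a derivation of $\Y$, and of the pullback of $L$, with $V\tau=-\tau^{r+1}/r$.

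Apply Lemma \ref{limit} to $\vv$, with $\LL$ the pullback of a high power of $L$. We get a graded Lie algebra $\overline\vv$ acting faithfully on $Y_0$. As $W$ preserves $M$, we have $\nu(W)\ge0$. Since $\tau$ has positive weight, $\overline W$ is a nonzero element of weight less than $rm$.

The operator $V$ preserves $M$ and $\tau M$, and normalizes $\vv[\tau^{\pm1}]$. So it induces an operator $\overline V$ of weight $rm$ on $M/\tau M$ which normalizes $\overline\vv$. The vector field $\overline V$ has finitely many zeros on $Y_0$, since $Y_0\to Y$ is finite.

We claim that $\overline V$ is nilpotent. It acts as a derivation of the reduced ring $\bigoplus_kH^0(Y_0,L^k)$. This ring is integral over the image of $\bigoplus_kH^0(Y,L^k)$, on which $\overline V$ is locally nilpotent. Suppose $\overline Vg=\mu g$ with $\mu\ne0$, and let $g^l+b_1g^{l-1}+\dots+b_l=0$ be an integral equation for $g$. Its terms lie in generalized eigenspaces for the distinct eigenvalues $l\mu,(l-1)\mu,\dots,0$. Hence $g^l=0$ and $g=0$, proving the claim.

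It follows that $\C\overline V+\overline\vv$ is the Lie algebra of a unipotent group acting on $Y_0$ and normalized by $\C^*$. By induction $\overline W$ acts trivially on $Y_0$. This contradicts Lemma \ref{limit}.
\end{proof}

Here is the principal theorem.

\begin{Th}\label{main}
Let $X$ be an irreducible normal projective variety, and $V$ a vector field on $X$ with exactly one zero. Put $G=\Aut^0(X)$, and let $m$ be sufficiently divisible.

\medskip\noindent $(1)$ There is a unique graded model $\X$ of index $m$. Its fibre $X_0$ is reduced, and has an action of $\Ga\rtimes\C^*$ with one $\Ga$-fixed point and finitely many $\C^*$-fixed points.

\medskip\noindent $(2)$ $V$ lies in the Lie algebra of exactly one Borel subgroup of $G$. If $N$ is the unipotent radical of this subgroup, the elements of $\n$ with exactly one zero form the complement of finitely many hyperplanes containing $[\n,\n]$.

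\medskip\noindent $(3)$ For every $W\in\n$, the flow of $\tau^{-m}W$ extends to $\X$. All elements of $\n$ with exactly one zero have the same graded model. In particular, up to isomorphism $X_0$ does not depend on $V$.

\medskip\noindent $(4)$ For a $\C^*$-fixed point $p$ of $X_0$, put
$$X_p=\{x\in X\mid \lim_{\tau\to0}(x,\tau)=p\}.$$
The nonempty $X_p$ partition $X$ into locally closed, affine, $N$-stable subvarieties. They can be ordered so that each initial union is closed.
\end{Th}

\begin{proof}
Part (1) is Proposition \ref{model}. For the rest, take $L$ very ample and $G$-linearized. Choose $k$ so that $\LL=\Phi^*\mathcal O(k)$ is relatively very ample, and put $M=H^0(\X,\LL)$. Then
$$M[\tau^{-1}]=H^0(X,L^k)[\tau^{\pm1}].$$
For $W\in\g$, let $\nu(W)$ be the largest $j$ with $\tau^{-j}WM\subset M$, and put $\nu(0)=\infty$.

Let $U\subset G$ be any unipotent subgroup with $V\in\uu$. By Lemma \ref{limit}, the graded Lie algebra $\overline\uu$ acts faithfully on $X_0$. It contains the restriction of $\V$, which has weight $m$ and one zero. For $0\ne W\in\uu$, the element $\overline W$ is nonzero of weight $\nu(W)$. Proposition \ref{positive} therefore gives
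\begin{equation}\label{nu}
\nu(W)\ge m\qquad\text{for all }W\in\uu .
\end{equation}

Now define $\n=\{W\in\g\mid\nu(W)>0\}$. This is a subalgebra. For $W\in\n$, the nonleading coefficients of the characteristic polynomial of $W$ on $M$ are constants divisible by $\tau$. So $W$ is nilpotent. Thus $\n$ is the Lie algebra of a unipotent subgroup $N$, and by (\ref{nu}) $N$ contains every $U$ as above. Hence $N$ is the only maximal unipotent subgroup whose Lie algebra contains $V$. Since $V$ is nilpotent, the normalizer of $N$ is the only such Borel subgroup. The remainder of (2) is Theorem \ref{hyperplanes}, which also shows that $X^N=\{o\}$.

The first assertion of (3) follows from (\ref{nu}) and Lemma \ref{limit}. Let $V'\in\n$ have one zero, and form $\V'=\tau^{-m}V'$ and $\X'$ using the same section $f$. Since $\V'$ acts on $(\X,\LL)$, it preserves the ring $\C[\X_f]$, and
$$\V'f/f=\frac1k\,\V'(f^k)/f^k\in\C[\X_f].$$
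By induction all $\V'^jf/f$ lie in $\C[\X_f]$. So $\C[\X'_f]\subset\C[\X_f]$, by (\ref{chart}). By symmetry these rings are equal whenever $m$ is sufficiently divisible for both fields. They are then equal for every index, since the ring for a given index is obtained from that for any multiple by intersecting with a subfield. Consequently $o_0$ is an isolated zero of $\V'$ on $X_0$. By connectedness of the fixed point set it is the only one. Thus $\X$ is a graded model of $(X,V')$. The last assertion of (3) follows from the conjugacy of Borel subgroups.

For (4), let $\Aff_i\subset\PP^d$ be the cell where $w_i\ne0$ and $w_j=0$ for $j>i$. The coordinates of $\Aff_i\times\Aff^1$ have negative weights. Its reduced preimage in $\X$ is finite over it. This preimage is thus affine, and its coordinate ring has only nonpositive weights, with finite dimensional part of weight $0$. Hence each connected component has the form
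$$\X_p=\{y\in\X\mid\lim_{\lambda\to\infty}\lambda y=p\}$$
for a single fixed point $p$. The fibre of $\X_p$ over $\tau=1$ is $X_p$, which is therefore locally closed and affine. Ordering the pieces by $i$ makes the initial unions closed. Finally, for $W\in\n$ we have
$$(\exp(W)x,\tau)=\exp(\tau^m\cdot\tau^{-m}W)(x,\tau).$$
By (3), this has the same limit as $(x,\tau)$. So $X_p$ is $N$-stable.
\end{proof}

When $X$ already carries a suitable $\C^*$-action, the theorem constrains its entire automorphism group.

\begin{Cor}\label{regular}
Suppose $V$ has weight $m>0$ for a $\C^*$-action on $X$. Then $X_0\cong X$, all weights of $\C^*$ on $\n$ are at least $m$, and the Bia{\l}ynicki-Birula cells $\{x\mid \lim_{\lambda\to\infty}\lambda x=p\}$ are $N$-stable.
\end{Cor}

\begin{proof}
The embedding $(x,\tau)\mapsto(\tau^{-1}\cdot x,\tau)$ makes $X\times\Aff^1$ a graded model of index $m$, and the $X_p$ are the stated cells. By uniqueness, $\C^*$ normalizes $N$. So Proposition \ref{positive} applies to $\n$.
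\end{proof}

\begin{Cor}\label{sl2}
The following are equivalent: $V$ belongs to an $\mathfrak{sl}_2$-triple in $\g$; $G$ is reductive; $G$ is semisimple. If these hold, then $X$ is a flag variety $G/P$ if and only if some unipotent group acts on it with a dense orbit.
\end{Cor}

\begin{proof}
Suppose $V$ belongs to an $\mathfrak{sl}_2$-triple. The Lie algebra of the unipotent radical of $G$ is an $\mathfrak{sl}_2$-module contained in $\n$. Its weights are all positive by Corollary \ref{regular}, so it is zero. If $G$ is reductive, it is semisimple by Lemma \ref{nilp}, and then the Jacobson--Morozov theorem applies to $V$.

Suppose now that $G$ is semisimple and a unipotent subgroup has a dense orbit. Then so does $N$, and each $H^0(X,L^k)$ has a single line of $N$-invariants. It is thus an irreducible $G$-module, and restricts injectively to a closed orbit. So this orbit is $X$. The converse is the Bruhat decomposition.
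\end{proof}

The uniqueness of the Borel subgroup extends to fields with several zeros.

\begin{Cor}\label{finite}
Let $V$ be any vector field on $X$ with finite nonempty zero set, and let $G$ be the largest connected linear subgroup of $\Aut^0(X)$. Then $V\in\g$, and $V$ lies in only finitely many Borel subalgebras of $\g$.
\end{Cor}

\begin{proof}
We have $V\in\g$ because the stabilizer of a zero is linear. Write $V=V_s+V_n$, let $T$ be the torus generated by $V_s$, and let $C$ be its centralizer. The $T$-fixed points on the flag variety of $G$ form finitely many copies of the flag variety of $C$. The latter is the product of the flag varieties of the simple factors $S$ of a Levi subgroup of $C$. So it suffices to show that $V_n$ has one zero on each factor.

Embed $X$ equivariantly in a projective space which it spans. The points of $X$ in the highest weight space of a nontrivial $\C^*\subset S$ form a nonempty closed $T$-stable set. A $T$-fixed point in this set is not fixed by $S$, because the weight is nonzero. So $S$ acts nontrivially on the normalization $F$ of some component of $X^T$. On $F$, the field $V_n$ has exactly one zero. By Theorem \ref{main}(2), it lies in only one maximal unipotent subalgebra of the image of $C$ in $\Aut^0(F)$. The flag variety of this image has that of $S$ as a factor.
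\end{proof}

\begin{Rem}
For a principally paired group acting regularly on a smooth variety, Hausel and Rychlewicz show that regular elements have isolated zeros \cite[Lemma 2.46]{HR}. Corollary \ref{finite} goes in the opposite direction and assumes nothing about the group. Carrell and Sommese \cite{CS} showed that a Borel subgroup of $SL_2$ preserves the cells of its torus. In Corollary \ref{regular} the cells are preserved by a Borel subgroup of the full automorphism group.
\end{Rem}

We finish with the smooth case. Say that $V$ is \emph{semi-quasihomogeneous} at $o$ if there are holomorphic coordinates $z_1,\dots,z_n$ centred at $o$, and positive integers $a_1,\dots,a_n,m$, such that
\begin{equation}\label{sqh}
Vz_i=P_i(z)+(\text{terms of higher weight}).
\end{equation}
Here $z_i$ has weight $a_i$, the polynomial $P_i$ is homogeneous of weight $a_i+m$, and $P_1,\dots,P_n$ have no common zero other than $0$.

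\begin{Th}\label{smooth}
Let $X$ be smooth. Some graded model of $(X,V)$ is smooth over $\Aff^1$ if and only if $V$ is semi-quasihomogeneous at $o$. In that case every $X_p$ is an affine space. Consequently $X$ is a compactification of $\C^n$, and the cycle map $CH^*(X)\to H^*(X,\mathbb Z)$ is an isomorphism of free abelian groups. Moreover,
$$H^*(X,\C)\cong\C[z_1,\dots,z_n]/(P_1,\dots,P_n),\qquad
\sum_kb_{2k}(X)\,q^{mk}=\prod_{i=1}^n\frac{1-q^{a_i+m}}{1-q^{a_i}}.$$
\end{Th}

\begin{proof}
Suppose $\X\to\Aff^1$ is smooth. By (\ref{chart}), the weights on the cotangent space of $X_0$ at $o_0$ are positive. Choose weight vectors $y_i=\tau^{-a_i}z_i$ in $\C[\X_f]$ which, with $\tau$, are coordinates at $o_0$. Then the $z_i$ are coordinates on $X$ centred at $o$. Expanding $\V y_i$ in powers of $y$ and $\tau$ gives (\ref{sqh}). The $P_i$ are the components of $\V$ on $X_0$, so their zero is isolated.

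Conversely, assume (\ref{sqh}). Let $\Omega$ be a coordinate ball about $o$ on which $f\ne0$, and put
$$\U=\{(y,\tau)\in\C^n\times\C\mid x(y,\tau):=(\tau^{a_1}y_1,\dots,\tau^{a_n}y_n)\in\Omega\}.$$
Where $\tau\ne0$, we identify $\U$ with an open subset of $X\times\C^*$. The field $\V$ is holomorphic on $\U$, and restricts to $V_0=\sum P_i(y)\,\partial/\partial y_i$ on $\tau=0$. It vanishes at the origin, so near the origin its flow is defined in $\U$ for $|t|\le1$. Hence $R(x(y,\tau))\ge|\tau|^{-m}$ there. By (\ref{roots}) and (\ref{chart}), all elements of $\C[\X_f]$ are bounded near the origin. They extend holomorphically, and give a map of germs
\begin{equation}\label{Psi}
\Psi:(\U,0)\to(\X,o_0).
\end{equation}

We claim that $\Psi^{-1}(o_0)=\{0\}$. Suppose $\Psi(y,0)=o_0$ with $y\ne0$. Then $\V^jf/f=O(\tau)$ at $(y,\tau)$ for $j\geq1$. By (\ref{roots}) and (\ref{stay}), there is an $\epsilon>0$ such that, for small $\tau\neq0$, the $V$-orbit of $x(y,\tau)$ stays in $\Omega$ for $|t|\le\epsilon|\tau|^{-m-1/d}$. Cauchy's inequalities give
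$$\tau^{a_i+km}\,(\V^ky_i)(y,\tau)=(V^kz_i)(x(y,\tau))=O(|\tau|^{km+k/d}).$$
Thus $(V_0^ky_i)(y)=0$ for $k>da_i$. So the integral curve $y(t)$ of $V_0$ through $y$ is polynomial. It is nonconstant, since $V_0(y)\ne0$.

Let $\delta=\max_i\deg y_i(t)/a_i>0$, and let $\gamma_i$ be the coefficient of $t^{\delta a_i}$ in $y_i(t)$. Then $\gamma\ne0$. Comparing coefficients of $t^{\delta(a_i+m)}$ in $y_i'(t)=P_i(y(t))$ gives $P_i(\gamma)=0$ for all $i$. This contradiction proves the claim.

Hence $\Psi$ is finite. It is injective where $\tau\ne0$, and $\X$ is normal, so $\Psi$ is an isomorphism of germs. Thus $\X\to\Aff^1$ is smooth at $o_0$. Its nonsmooth locus is a closed $\Ga$-stable subset of $X_0$, and is therefore empty.

By \cite{BB}, each $\X_p$ is now equivariantly isomorphic to the attracting subspace of $T_p\X$. On it $\tau$ is a weighted homogeneous polynomial with nonzero linear part, since $d\tau\neq0$ at $p$. As all weights have the same sign, $\tau$ is part of a system of coordinates. So $X_p=\X_p\cap\{\tau=1\}$ is an affine space. The statement about the cycle map is the usual consequence of an affine paving. Finally, $X$ is diffeomorphic to $X_0$. Theorem \ref{AC} gives the cohomology ring, and the product formula is the Hilbert series of a complete intersection.
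\end{proof}

A zero is \emph{totally degenerate} if the linear part of the vector field vanishes there. Such zeros were studied by Hwang \cite{Hw} in connection with the rationality problem.

\begin{Th}\label{degenerate}
Let $X$ be smooth, and suppose the only zero of $V$ is totally degenerate. Then $V$ is semi-quasihomogeneous with $a_1=\dots=a_n=m=1$. Hence $X$ is paved by $2^n$ affine spaces, of which $\binom nk$ have dimension $k$.
\end{Th}

\begin{proof}
Take $L$ very ample, and coordinates $z_i=g_i/f$ at $o$, where the $g_i$ are sections of $L$. Then (\ref{sqh}) holds with $a_i=m=1$, except that the quadrics $P_i$ might have other common zeros. The construction of the map (\ref{Psi}) did not use this condition, so we have $\Psi$. We construct its inverse.

Let $\Omega=\{f\neq0,\ |z_i|<1\text{ for all }i\}$ and $r=r_\Omega$. For $x\in X$, let $D$ be the union of the open discs of radius $r$ about the roots of $F_x$. By (\ref{stay}), the rational function $z_i(\exp(tV)x)$ is bounded by $1$ outside $D$ and vanishes at $t=\infty$. The boundary of $D$ has length at most $2\pi rd$. If $R(x)>2r$, Cauchy's formula on the complement of $D$ gives
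$$|z_i(x)|\le \frac{rd}{R(x)-r}\le\frac{2rd}{R(x)}.$$
Near $o_0$ in $\X$ we have $R(x)\ge|\tau|^{-1}$. So the functions $y_i=z_i/\tau$ are bounded there, hence regular. They vanish at $o_0$ and, with $\tau$, define an inverse of $\Psi$. Since $\V$ has an isolated zero on $X_0$, the $P_i$ have no common zero other than $0$. Now apply Theorem \ref{smooth}.
\end{proof}

\begin{Rem}
By Theorem \ref{main}(3), if one vector field with a single zero on a smooth $X$ is semi-quasihomogeneous, then all of them are. We know of no smooth $X$ for which they are not. Proving that there is none would give an affine paving in general.
\end{Rem}

\section{Examples}

\begin{Ex}[Hirzebruch surfaces]
Let $X=\mathbb F_k$ with $k\ge1$, with coordinates $x$ on the base and $y$ on the fibre. A maximal unipotent subalgebra is
$$\n=\langle\partial_x,\ \partial_y,\ x\partial_y,\ \dots,\ x^k\partial_y\rangle .$$
The field $V=\partial_x+x^k\partial_y$ has one zero. In the coordinates $z_1=1/x$, $z_2=x^k/y$ there, we have $Vz_1=-z_1^2$ and $Vz_2=kz_1z_2-z_2^2$. So the zero is totally degenerate. The hyperplanes of Theorem \ref{main}(2) are given by the vanishing of the coefficients of $\partial_x$ and of $x^k\partial_y$. The second is not a simple root of the Levi subgroup, but comes from the unipotent radical of $G$. If $x$ and $y$ have weights $-1$ and $-k-1$, then $V$ has weight $1$ and $x^j\partial_y$ has weight $k+1-j\geq1$, in agreement with Corollary \ref{regular}.
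\end{Ex}

\begin{Ex}[A threefold with no torus action]
Let $SL_2$ act on the space $\PP^4$ of binary quartics, let $V$ be a nonzero nilpotent element, and let $C$ be the rational normal curve. The quadrics containing $C$ form the sum of an invariant line, spanned by a nondegenerate form $I$, and a five dimensional irreducible representation. Let $h\neq0$ be a vector in the latter killed by $V$. The quadrics $Q_c=\{I+ch=0\}$ with $c\neq0$ are permuted transitively by the torus and tend to $Q_0$. So they are all smooth.

Let $X$ be the blow-up of $Q_1$ along $C$. Then $\Aut^0(X)$ is the identity component of the stabilizer of $h$ in $PGL_2$, which is $\Ga$. The normal space to $C$ at the zero of $V$ is a subquotient of a single Jordan block. Hence $V$ has one zero on $X$. The graded model of index $1$ is the blow-up of the family $I+\tau^2h=0$ along $C\times\Aff^1$. The weights at $o_0$ are $1,1,2$, so the Poincar\'e polynomial of $X$ is $(1+q)(1+q+q^2)$. Here $X_0$ is not isomorphic to $X$, so the passage to a degeneration cannot be avoided. Note that $\Aut^0(X_0)=PGL_2$ is semisimple, as Corollary \ref{sl2} requires, although $X_0$ is not homogeneous.
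\end{Ex}

\begin{Ex}[A singular surface]
On $\PP^2$, the field $w_0\mapsto w_1\mapsto w_2\mapsto0$ kills $I=w_1^2-2w_0w_2$. For distinct $c_1,\dots,c_{2g+2}$, it lifts to the normal double plane
$$X:\quad u^2=\prod_i(I-c_iw_2^2).$$
It has one zero there, which is the only singular point. The graded model of index $1$ is $u^2=\prod_i(I-c_i\tau^2w_2^2)$. Thus $X_0$ consists of the two planes $u=\pm I^{g+1}$, which meet along a conic. The open piece $\{w_2\ne0\}$ of $X$ is the product of $\Aff^1$ with an affine curve of genus $g$. So $X_0$ can be reducible, and on a singular variety the pieces $X_p$ need not be rational.
\end{Ex}

\end{document}
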